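\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\Vc}{V_{\mathbb C}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Hnu}{\mathcal H_\nu}

\begin{document}

\title[Branching coefficients and the Shilov boundary]
{Branching coefficients of holomorphic representations
and integration on the Shilov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Real bounded symmetric domains, Shilov boundary, Hardy space,
Jack polynomials, Segal-Bargmann transform, spherical transform}

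\begin{abstract}
Suppose that $D=H/L$ is a real form, of type $C$ or $D$, of a bounded
symmetric domain $\DD=G/K$ of tube type. G.~Zhang identified the
$L$-invariant polynomials in the Schmid components with Jack polynomials,
computed their norms, and showed that the Segal-Bargmann and spherical
transforms carry them to a complete system of orthogonal polynomials,
generated by the spherical functions of $D$. We give a short proof of
these results. The invariant polynomials are obtained by averaging
nonnegative conical polynomials. One integration formula on the Shilov
boundary then yields both their expression in Jack polynomials and their
norms, for the two types at once. No Dunkl, Cherednik or Capelli
operators are used, and neither is the Cartan-Helgason theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded symmetric domain $\DD=G/K$ of tube type in $\Vc$,
together with a real form $D=\DD\cap V=H/L$. For $\nu$ large enough, the
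scalar holomorphic representation $\Hnu$ of $G$ is equivalent, as a
representation of $H$, to $L^2(D)$. The equivalence is the generalized
Segal-Bargmann transform $U$ of \'Olafsson and \O rsted \cite{OO}.
On $L$-invariant vectors one can follow $U$ by the spherical transform,
and ask what becomes of the decomposition of $\Hnu$ into $K$-types
$\PP_\n$.

Zhang \cite{Z2} answered this question when the root system of $D$ is
$C_r$, or $D_r$ with $r\ge3$. His main theorem
\cite[Theorem 9.1]{Z2} says that the $L$-invariant polynomials
$p_\n\in\PP_\n$ are carried to a complete system of orthogonal polynomials
$\xi_{\n,\nu}(\lambda)$, and that these are the coefficients of
$h^{-\nu/2}\phi_\lambda$ in the basis $p_\n$. Here $\phi_\lambda$ is the
spherical function and $h^{-\nu}$ the reproducing kernel. (We follow the
numbering of the arXiv version of \cite{Z2}.) The substantial part of the
work is to find this basis: the signatures $\n$ that occur, the expression
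of $p_\n$ in Jack polynomials, and the norm of $p_\n$, which is the
constant in the orthogonality relation
\cite[Lemma 4.1, Propositions 6.6, 7.3, Theorems 6.9, 7.4]{Z2}.
We shall prove all these statements; see Theorems \ref{basis} and
\ref{main}.

In \cite{Z2} the signatures are found from the Cartan-Helgason theorem,
with the help of the classification. The Fock inner product is then
matched with Dunkl's inner product, the Cayley-Capelli operators are
factored into Cherednik operators, and the norms are computed from
recurrence formulas of Macdonald. The last two steps are carried out
separately for each type. The later treatment in \cite{Z4}, which includes
non-tube domains, reduces the identification of $p_\n$ to \cite{Z2} and
derives the norms from Dunkl's work \cite{Du}. Cherednik operators are also
the tool in \cite{Z3}, where a related basis is transformed for general
root multiplicities.

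Our proof uses the Hardy space in place of the Fock space. Let
$e_1,\dots,e_r$ be a frame of $V$, and let $a$ be the multiplicity of the
roots $x_i\pm x_j$. The torus $T=\{\sum t_je_j:|t_j|=1\}$ lies in the
Shilov boundary $S$ of $\DD$, and for an $L$-invariant function $F$ we have
\[
\int_S F\,d\sigma=\mathrm{const}\int_T F(t)\prod_{i<j}|t_i^2-t_j^2|^a\,dt .
\]
The roots $2x_j$, which distinguish type $C$ from type $D$, have constant
modulus on $T$ and do not appear. The remaining weight is the one for which
the Jack polynomials in $t_1^2,\dots,t_r^2$ are orthogonal. The $p_\n$ are
orthogonal because they lie in different $K$-types, and they are
triangular in the monomials. So they are the Jack polynomials, and the
same integral gives their norms. As for their existence, the relevant
conical polynomials are nonnegative on $V$, up to an invariant factor, and
so their averages over $L$ cannot vanish.

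The model for this argument is the classical case of type $A$, where $L$
fixes a point of $S$. There the averaging of conical polynomials and the
computation of norms on $S$ are found in \cite{FK} and
\cite[Chapter XI]{FKb}, and the identification with Jack polynomials by
orthogonality on a torus is explained in \cite{GH}. In our situation $L$
is a different subgroup, and the integration formula is one of the kind
proved by Hoogenboom \cite{Ho} for two commuting involutions. We derive it
directly by Weyl's method. The last step of the proof, differentiating the
eigenvalue equation of the Berezin transform at the origin, is not new. It
is the method of \cite[Section 8]{Z2}; see also \cite{OZ} and \cite{DOZ}.
We include it, with the estimates that justify it. Apart from standard
structure theory and spherical analysis, we quote only the theorem of Hua,
Schmid and Faraut-Kor\'anyi and the orthogonality relation of Jack
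polynomials on the torus. Both are stated in Section 2.

In Section 3 we construct the Segal-Bargmann transform. The polynomials
$p_\n$ are defined in Section 4 and determined in Section 5, and their
transforms are computed in Section 6. The following symbols are used
throughout.

\begin{itemize}
\item $d$, $r'$, $a'$, $p=2d/r'$: the dimension, rank, Peirce multiplicity
and genus of $\DD$.
\item $r$: the rank of $D$; $\kappa=r'/r$ is $2$ in type $C$ and $1$ in
type $D$.
\item $u_1,\dots,u_{r'}$: a frame of $\Vc$; $e_1,\dots,e_r$: a frame of
$V$, with real span $\fa$; $e=\sum u_i=\sum e_j$.
\item $\Sigma$, $W$: the root system and Weyl group of $D$.
\item $\kk\le\n$: the dominance order, in which
$k_1+\dots+k_i\le n_1+\dots+n_i$ for all $i$ and the total sums $|\kk|$,
$|\n|$ are equal.
\end{itemize}

\section{Holomorphic polynomials and Jack polynomials}

Our references for bounded symmetric domains are \cite{Lo}, \cite{FK} and
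\cite{FKb}. Let $\DD=G/K\subset\Vc$ be irreducible and of tube type, so that
$\frac p2=1+\frac{a'}2(r'-1)$. We give $\Vc$ the $K$-invariant inner product
in which a frame $u_1,\dots,u_{r'}$ is orthonormal. The Shilov boundary
$S=Ke$ is a compact connected manifold of real dimension $d$. Its
$K$-invariant probability measure $\sigma$ is the normalized Riemannian
volume induced from $\Vc$. The Bergman kernel is a multiple of
$h(z,w)^{-p}$, where $h$ is a polynomial in $z$ and $\bar w$ with
$h(0,w)=1$, and $h(z,z)=\prod(1-|z_i|^2)$ for $z=\sum z_iu_i$.

Let $\PP$ be the space of holomorphic polynomials on $\Vc$. Its Fock inner
product is $(f,g)_\FF=g^*(\partial)f(0)$, where $g^*$ is $g$ with its
coefficients conjugated, in orthonormal coordinates. Let $\Delta_i$ be the
determinant of the Peirce $2$-space of $u_1+\dots+u_i$, composed with the
orthogonal projection onto that space, and let $\Delta=\Delta_{r'}$. For a
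signature $\n=(n_1\ge\dots\ge n_{r'}\ge0)$ put $n_{r'+1}=0$ and
\[
\Delta_\n=\prod_{i=1}^{r'}\Delta_i^{\,n_i-n_{i+1}},\qquad
(\nu)_\n=\prod_{i=1}^{r'}\Bigl(\nu-\frac{a'}2(i-1)\Bigr)_{n_i}.
\]
Thus $\Delta_\n(\sum z_iu_i)=z^\n$. Let $\gamma_1>\dots>\gamma_{r'}$ be the
strongly orthogonal roots with root vectors $u_i$.

\begin{theorem}[Hua, Schmid, Faraut-Kor\'anyi; see \cite{Sch}, \cite{FK}]
\label{FK}
The space $\PP$ is the direct sum of pairwise inequivalent irreducible
$K$-modules $\PP_\n$, and $\Delta_\n$ is a lowest weight vector of $\PP_\n$,
of weight $-\sum n_i\gamma_i$. For $\nu>\frac p2-1$ the function
$h(z,w)^{-\nu}$ is the reproducing kernel of a Hilbert space $\Hnu$ of
holomorphic functions on $\DD$ in which $\PP$ is dense, and
\begin{equation}\label{ratio}
\|f\|_\FF^2=(\nu)_\n\|f\|_\nu^2,\qquad f\in\PP_\n .
\end{equation}
For $\nu=\frac p2$ the norm $\|f\|_\nu$ of a polynomial is its norm in
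$L^2(S,\sigma)$.
\end{theorem}

In particular the $\PP_\n$ are mutually orthogonal for every $K$-invariant
inner product.

For $a>0$ and a partition $\m=(m_1,\dots,m_r)$, let
$\Omega_\m(y_1,\dots,y_r)$ be the Jack polynomial with parameter $2/a$,
scaled so that $\Omega_\m(1,\dots,1)=1$. It is symmetric and contains only
monomials $y^\kk$ with $\kk\le\m$. Let $\omega$ be the probability measure
on the torus $|y_1|=\dots=|y_r|=1$ with density proportional to
$\prod_{i<j}|y_i-y_j|^a$. Then, by
\cite[Chapter VI, (10.20), (10.35)--(10.38)]{Ma},
\begin{equation}\label{jack}
\int\Omega_\m\overline{\Omega_{\m'}}\,d\omega=
\begin{cases}1/d_\m,&\m=\m',\\ 0,&\m\ne\m',\end{cases}
\end{equation}
where
\begin{equation}\label{dm}
d_\m=\prod_{1\le i<j\le r}
\frac{m_i-m_j+\frac a2(j-i)}{\frac a2(j-i)}\,
\frac{\bigl(\frac a2(j-i+1)\bigr)_{m_i-m_j}}
{\bigl(1+\frac a2(j-i-1)\bigr)_{m_i-m_j}} .
\end{equation}

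\begin{remark}
For $r=1$ the number $a$ plays no role, and for $r\ge2$ only $a=1,2,4$
will occur. The $\Omega_\m$ are then zonal spherical functions of
$U(r)/O(r)$, $U(r)$ and $U(2r)/Sp(r)$. In these cases \eqref{jack} is just
Schur's orthogonality relation and \eqref{dm} is Weyl's dimension formula.
\end{remark}

\section{Real forms and the Segal-Bargmann transform}

Let $V$ be a real form of $\Vc$ whose conjugation $\tau$ preserves $\DD$.
Write $D=\DD\cap V=H/L$, with $H$ and $L\subset K$ connected, and let
$\mathfrak h=\mathfrak l+\mathfrak q$ be the Cartan decomposition.
Evaluation of vector fields at $0$ identifies $\mathfrak q$ with $V$ as an
$L$-module. A frame $e_1,\dots,e_r$ of $V$ spans a maximal abelian subspace
$\fa$, so that $V=L\fa$, and
$\exp(\sum t_je_j)\cdot0=\sum(\tanh t_j)e_j$.

We assume that $\Sigma$ is of type $C_r$ with $r\ge1$, or $D_r$ with
$r\ge3$. In the coordinates $x=\sum x_je_j$ the positive roots are
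$x_i\pm x_j$ $(i<j)$, of multiplicity $a$, and $2x_j$, of multiplicity
$\iota-1$, where $\iota=1$ in type $D$. The frame of $\Vc$ can be chosen so
that
\[
e_j=u_{2j-1}+u_{2j}\quad\text{(type $C$)},\qquad
e_j=u_j\quad\text{(type $D$)};
\]
see \cite[\S11]{Lo}. Counting dimensions gives $d/r=\iota+a(r-1)$. The half
sum of the positive roots is $\rho(x)=\sum\rho_jx_j$, with
$0\le\rho_j=\iota-1+a(r-j)\le d/r-1$.

Let $L^2(D)$ be formed with the invariant measure
$d\mu=h(x,x)^{-p/2}dx$. We use the following standard facts on spherical
functions \cite[Chapter IV]{He}, \cite[\S4.6]{GV}. They are real analytic
and are given by
\begin{equation}\label{HC}
\phi_\lambda(x)=\int_Le^{(i\lambda+\rho)(A(lx))}\,dl,
\end{equation}
where $A:D\to\fa$ is the Iwasawa projection, $x\in N\exp A(x)\cdot0$. They
satisfy the product formula
$\int_L\phi_\lambda(gly)\,dl=\phi_\lambda(g\cdot0)\phi_\lambda(y)$. For
$\lambda\in\fa^*$ we have $|\phi_\lambda|\le\phi_0$, and
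$0<\phi_0(\exp t\cdot0)\le C(1+|t|)^Ce^{-\rho(t)}$ for $t$ in the positive
chamber. The spherical transform
$\widehat f(\lambda)=\int_Df\phi_\lambda\,d\mu$ extends from compactly
supported functions to a unitary map of $L^2(D)^L$ onto
$L^2(\fa^*,C_0|c(\lambda)|^{-2}d\lambda)^W$, where $c$ is Harish-Chandra's
function and $C_0$ is a constant. By truncation, the extension is still
given by the integral when $f\phi_0\in L^1(\mu)$.

From now on we suppose that
\begin{equation}\label{range}
\nu>\frac{d-r}{r'}=\frac p2-\frac1\kappa .
\end{equation}
This includes the range of \cite[Proposition 3.1]{Z2}, which is $\nu>p-1$
in type $C$ and $\nu>\frac p2-1$ in type $D$. For $x,y\in D$ and
$f\in\Hnu$ put
\[
\psi(x)=h(x,x)^{\nu/2},\qquad Rf=\psi\cdot f|_D,\qquad
\beta(x,y)=\frac{\psi(x)\psi(y)}{h(x,y)^{\nu}} .
\]
On $D\times D$ the function $h$ is real and has no zeros, so it is
positive. Hence $\beta$ is a power of the $G$-invariant function
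$h(x,x)h(y,y)/|h(x,y)|^2$. It is therefore positive, symmetric and
$H$-invariant, and $\beta(0,y)=\psi(y)$.

\begin{lemma}\label{eigen}
We have $\psi\phi_0\in L^1(\mu)$, and for $\lambda\in\fa^*$ and $x\in D$
\begin{equation}\label{eig}
\int_D\beta(x,y)\phi_\lambda(y)\,d\mu(y)
=\widehat\psi(\lambda)\phi_\lambda(x),
\end{equation}
the integral being absolutely convergent.
\end{lemma}

\begin{proof}
In geodesic polar coordinates $\psi=\prod(\cosh t_j)^{-\kappa\nu}$, and the
density of $\mu$ is $O(e^{2\rho(t)})$. Since
$\kappa\nu>d/r-1\ge\rho_j$, the estimate for $\phi_0$ gives the first claim.
If $x=g\cdot0$, the integral in \eqref{eig} equals
$\int\psi(y)\phi_\lambda(gly)\,d\mu(y)$ for every $l\in L$. Average over
$l$ and use the product formula. For $\lambda=0$ the integrand is positive,
and this case gives the absolute convergence for all $\lambda\in\fa^*$.
\end{proof}

\begin{proposition}\label{SB}
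The map $R:\Hnu\to L^2(D)$ is bounded and injective, with dense range, and
$RR^*$ is the integral operator $B$ with kernel $\beta$. Hence $R=B^{1/2}U$
with $U$ unitary. The operator $U$ maps $\Hnu^L$ onto $L^2(D)^L$, the
function $\widehat\psi$ is positive almost everywhere, and
\begin{equation}\label{RU}
\widehat{Rf}=\widehat\psi^{\,1/2}\,\widehat{Uf},\qquad f\in\Hnu^L .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eig} with $\lambda=0$ and Schur's test,
$\|B\|\le\widehat\psi(0)$; this use of $\phi_0$ goes back to Herz
\cite{Hz}. For $g\in C_c(D)$ let
$k_g=\int g(y)\psi(y)h(\cdot,y)^{-\nu}d\mu(y)\in\Hnu$. Then
$(f,k_g)_\nu=\int Rf\,\bar g\,d\mu$ and $Rk_g=Bg$, so
$\|k_g\|_\nu^2=(Bg,g)\le\widehat\psi(0)\|g\|^2$. Therefore $R$ is bounded,
$R^*g=k_g$ and $RR^*=B$.

A holomorphic function that vanishes on $D$ is zero, so $R$ is injective.
If $g\perp R\PP$, then $\psi\bar g\,d\mu$ is a finite measure on the bounded
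set $D$ with all moments zero, so $g=0$. Thus $U$ is unitary, and it
commutes with $L$ because $R$ does.

Finally, \eqref{eig} and Fubini's theorem give
$\widehat{Bg}=\widehat\psi\,\widehat g$ for $g\in C_c(D)^L$, hence for all
$g\in L^2(D)^L$. As $B$ is positive and injective, $\widehat\psi>0$ almost
everywhere, and $B^{1/2}$ corresponds to multiplication by
$\widehat\psi^{\,1/2}$.
\end{proof}

\begin{remark}\label{symbol}
The operator $U$ is the Segal-Bargmann transform. The Berezin transform of
\cite{Z2} is $B_\nu=c_\nu RR^*$, with a normalizing constant $c_\nu$. Its
symbol $b_\nu$ therefore satisfies $b_\nu/c_\nu=\widehat\psi$. Only this
quotient enters the results, and it is defined on the whole range
\eqref{range}.
\end{remark}

\section{Construction of the $L$-invariant polynomials}

\begin{definition}
A signature $\n$ is \emph{admissible} if
\[
\n=(m_1,m_1,\dots,m_r,m_r)\ \ \text{(type $C$)},\qquad
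\n=(2m_1+\delta,\dots,2m_r+\delta)\ \ \text{(type $D$)}
\]
for a partition $\m$ and $\delta\in\{0,1\}$. In type $C$ we set $\delta=0$,
and in both types we write $\n^\circ=(2m_1+\delta,\dots,2m_r+\delta)$.
\end{definition}

\begin{lemma}\label{exist}
For each admissible $\n$ there is an $L$-invariant polynomial
$p_\n\in\PP_\n$, real on $V$, with $p_\n(e)=1$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the Peirce $2$-space of $e_1+\dots+e_j$. The conjugation $\tau$
fixes this tripotent. It therefore commutes with the projection onto $Z_j$
and is an antilinear automorphism of the Jordan algebra $Z_j$. Hence
$\Delta_{\kappa j}$ is real on $V$. The connected automorphism group $L_j$
of the real triple $V\cap Z_j$ multiplies the determinant of $Z_j$ by a
character. This character is real and $L_j$ is compact and connected, so it
is trivial. For $j=r$ we conclude that $\Delta$ is $L$-invariant.

In type $C$, each element of $V\cap Z_j$ is conjugate under $L_j$ to some
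$x_1e_1+\dots+x_je_j$, where $\Delta_{2j}$ has the value
$x_1^2\cdots x_j^2$. So the polynomial
\[
N_j=\Delta_{2j}\quad\text{(type $C$)},\qquad
N_j=\Delta_j^2\quad\text{(type $D$)}
\]
is nonnegative on $V$ in both types, and $N_j(e)=1$. For admissible $\n$ we
have $\Delta_\n=\Delta^\delta\prod_jN_j^{m_j-m_{j+1}}$, with $m_{r+1}=0$.
Thus the continuous function $l\mapsto\Delta_\n(le)$ is nonnegative on $L$
and equals $1$ at the identity, and we may put
\[
p_\n(z)=\int_L\Delta_\n(lz)\,dl\Big/\int_L\Delta_\n(le)\,dl .\qedhere
\]
\end{proof}

\begin{lemma}\label{triang}
The polynomial $p_\n(\sum x_je_j)$ contains only monomials $x^\kk$ with
$\kk\le\n^\circ$.
\end{lemma}

\begin{proof}
On the span of the coroots of the $\gamma_i$, each positive root of $K$
restricts to $0$ or to $\frac12(\gamma_i-\gamma_j)$ with $i<j$ \cite{Mo}.
So each weight of $\PP_\n$ restricts to $-\sum k_i\gamma_i$ with
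$\kk\le\n$. A vector of such a weight, evaluated at $\sum z_iu_i$, is zero
or a multiple of $z^\kk$. This is the claim in type $D$. In type $C$, put
$z_{2j-1}=z_{2j}=x_j$ and use the inequalities for the partial sums of even
length.
\end{proof}

\section{The $L$-invariant polynomials and their norms: Types $C$ and $D$}

Let $T=\{t=\sum t_je_j:|t_j|=1\}\subset S$, and let $\sigma_T$ be the
probability measure on $T$ with density proportional to
$\prod_{i<j}|t_i^2-t_j^2|^a$.

\begin{proposition}\label{weyl}
If $F$ is a continuous $L$-invariant function on $S$, then
\[
\int_SF\,d\sigma=\int_TF\,d\sigma_T .
\]
\end{proposition}

\begin{proof}
Let $M$ be the centralizer of $\fa$ in $L$, and let $m_\alpha$ be the
multiplicity of $\alpha\in\Sigma^+$. The root space decomposition provides a
basis $X_{\alpha,s}$ $(1\le s\le m_\alpha)$ of a complement of the Lie
algebra of $M$ in $\mathfrak l$, and an orthonormal basis $Y_{\alpha,s}$ of
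$V\ominus\fa$, such that
\[
X_{\alpha,s}\,x=\alpha(x)Y_{\alpha,s}
\]
for $x\in\fa$. As $L$ acts complex linearly, this holds for all
$x\in\fa_{\mathbb C}$.

Consider the map
\[
\Psi:L/M\times T\to S,\qquad \Psi(lM,t)=lt,
\]
between compact manifolds of dimension $d$. Its differential at $(M,t)$
sends the $X_{\alpha,s}$ and the angular directions of $T$ to the mutually
orthogonal vectors $\alpha(t)Y_{\alpha,s}$ and $it_je_j$. Since $L$ acts by
isometries and $|t_j|=1$, the Jacobian of $\Psi$ at $(lM,t)$ is a constant
multiple of
\[
\prod_{\alpha\in\Sigma^+}|\alpha(t)|^{m_\alpha}
=2^{r(\iota-1)}\prod_{i<j}|t_i^2-t_j^2|^a .
\]

It remains to show that almost all points of $S$ have the same number of
preimages. At a critical point, $t$ lies in $T_\alpha=T\cap\ker\alpha$ for
some root $\alpha=x_i\pm x_j$. The subgroup $M_\alpha$ of $L$ that fixes
$\ker\alpha$ pointwise contains $M$, and its Lie algebra contains the $a$
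vectors $X_{\alpha,s}$. The set of critical values is therefore the union of
smooth images of the compact manifolds $L/M_\alpha\times T_\alpha$, whose
dimensions are at most $d-a-1\le d-2$. Its complement in $S$ is open,
connected and of full measure. Over this complement $\Psi$ is a proper local
diffeomorphism, so the number of preimages is constant.

By the change of variables formula, $\int_TF\,d\sigma_T$ is a constant
multiple of $\int_SF\,d\sigma$. Taking $F=1$ shows that the constant is $1$.
\end{proof}

\begin{theorem}\label{basis}
The space $\PP_\n^L$ is $\mathbb Cp_\n$ if $\n$ is admissible, and is zero
otherwise. For admissible $\n$,
\begin{equation}\label{res}
p_\n(x_1e_1+\dots+x_re_r)
=(x_1\cdots x_r)^\delta\,\Omega_\m(x_1^2,\dots,x_r^2),
\end{equation}
and
\begin{equation}\label{norm}
\|p_\n\|_\FF^2=\frac{(p/2)_\n}{d_\m},\qquad
\|p_\n\|_\nu^2=\frac{(p/2)_\n}{(\nu)_\n\,d_\m}.
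\end{equation}
\end{theorem}

\begin{proof}
The group $W$ is generated by the permutations and by all sign changes (type
$C$) or the even sign changes (type $D$). So the monomial symmetric
polynomials with exponents $\n^\circ$, for $\n$ admissible, form a basis of
the $W$-invariant polynomials on $\fa$. Fix a degree and list these
exponents in increasing lexicographic order, which refines the dominance
order. Let $E_i$ be the span of the first $i$ basis elements, with the inner
product of $L^2(T,\sigma_T)$.

Denote the two sides of \eqref{res} by $f_\n$ and $J_\n$. Both are
$W$-invariant and equal $1$ at $e$. If $\n^\circ$ is the $i$th exponent,
both lie in $E_i$, by Lemma \ref{triang} and the triangularity of
$\Omega_\m$. The $f_\n$ are mutually orthogonal by Proposition \ref{weyl},
since the $\PP_\n$ are orthogonal in $L^2(S,\sigma)$. The $J_\n$ are
mutually orthogonal as well. For equal values of $\delta$ this is
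\eqref{jack}, because $y_j=t_j^2$ carries $\sigma_T$ to $\omega$; for
different values the integrand is odd in $t_1$. By induction on $i$, both
$f_\n$ and $J_\n$ span the line $E_i\ominus E_{i-1}$. They agree at $e$, and
so $f_\n=J_\n$.

In particular the $f_\n$ span the $W$-invariant polynomials. Since $V=L\fa$,
an $L$-invariant polynomial is determined by its restriction to $\fa$, and
this restriction is $W$-invariant. Hence the $p_\n$ span $\PP^L$, which
proves the first assertion. Finally,
\[
\|p_\n\|_{p/2}^2=\int_S|p_\n|^2\,d\sigma
=\int_T|J_\n|^2\,d\sigma_T=\frac1{d_\m},
\]
and \eqref{ratio} gives \eqref{norm}.
\end{proof}

\begin{remark}
We compare \eqref{norm} with \cite{Z2}, using
$(p/2)_\n=\prod_i(1+\frac{a'}2(r'-i))_{n_i}$. In type $C$ we have
$\iota=2+a'$, and $a=2a'$ if $r\ge2$. So
\[
(p/2)_\n=\prod_{j=1}^r\Bigl(\frac\iota2+\frac a2(r-j)\Bigr)_{m_j}
\Bigl(1+\frac a2(r-j)\Bigr)_{m_j},
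\]
and \eqref{norm} is \cite[Theorem 6.9]{Z2}. In type $D$ the definition of
$p_\n$ gives $p_{\n+(1,\dots,1)}=\Delta p_\n$, and $d_\m$ depends only on
the differences $m_i-m_j$. Thus \eqref{res} and \eqref{norm} hold for every
integer $\delta\ge0$. Here $a'=2a$, and
\[
(p/2)_\n=4^{|\m|}\prod_{j=1}^r\Bigl(\frac12+\frac a2(r-j)\Bigr)_{m_j}
\Bigl(1+\frac a2(r-j)\Bigr)_{m_j}\bigl(1+a(r-j)+2m_j\bigr)_\delta .
\]
This is \cite[Theorem 7.4]{Z2} with one correction: in the arXiv version the
argument of the last Pochhammer symbol is halved. As a check, the
determinant of an $r\times r$ matrix ($a=1$, $\m=0$, $\delta=1$) is a signed
sum of $r!$ orthonormal monomials, and our formula gives
$\|\Delta\|_\FF^2=r!$.
\end{remark}

\section{Spherical transform of the Segal-Bargmann images}

Take orthonormal coordinates in $V$. The polynomial $p_\n$ then has real
coefficients, so $p_\n(\partial)f(0)=(f,p_\n)_\FF$ for $f\in\PP$. Following
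\cite{Z2}, we define the branching coefficients by
\[
\xi_{\n,\nu}(\lambda)=\|p_\n\|_\FF^{-2}\;
p_\n(\partial)\bigl(\psi^{-1}\phi_\lambda\bigr)(0).
\]
Recall from Remark \ref{symbol} that $b_\nu/c_\nu=\widehat\psi$.

\begin{theorem}\label{main}
Suppose that $\nu$ satisfies \eqref{range}, and let $\n$ run over the
admissible signatures.
\begin{enumerate}
\item Each $\xi_{\n,\nu}$ is a $W$-invariant polynomial. If $\fa^*$ is
identified with $\fa$ by the inner product, its part of highest degree is
$\|p_\n\|_\FF^{-2}p_\n(i\lambda)$.
\item For $\lambda\in\fa_{\mathbb C}^*$, the function
$\psi^{-1}\phi_\lambda=h(x,x)^{-\nu/2}\phi_\lambda(x)$ extends
holomorphically to a neighborhood of $D$ in $\DD$, and uniformly near $z=0$
\[
(\psi^{-1}\phi_\lambda)(z)=\sum_\n\xi_{\n,\nu}(\lambda)\,p_\n(z).
\]
\item The spherical transform of $Up_\n$ is
\[
\widehat{Up_\n}(\lambda)=\Bigl(\frac{b_\nu(\lambda)}{c_\nu}\Bigr)^{1/2}
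\|p_\n\|_\nu^2\;\xi_{\n,\nu}(\lambda).
\]
\item The polynomials $\|p_\n\|_\nu\,\xi_{\n,\nu}$, with $\|p_\n\|_\nu$
given by \eqref{norm}, form an orthonormal basis of
\[
L^2\Bigl(\fa^*,\;C_0\,\frac{b_\nu(\lambda)}{c_\nu}\,
|c(\lambda)|^{-2}d\lambda\Bigr)^W .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In \eqref{HC} we have $A(0)=0$, and the differential of $A$ at $0$ is
the orthogonal projection of $V$ onto $\fa$. By the chain rule, applying
$p_\n(\partial)$ at $x=0$ to $\psi(x)^{-1}e^{(i\lambda+\rho)(A(lx))}$ gives
a polynomial in $\lambda$ whose part of highest degree is
$p_\n(il^{-1}\lambda)=p_\n(i\lambda)$. Now integrate over $L$. The result is
$W$-invariant because $\phi_{w\lambda}=\phi_\lambda$ for $w\in W$.

(2) The function is real analytic on $D$, so it extends. On a small
Euclidean ball about $0$ the extension is bounded and $L$-invariant. By
Theorem \ref{basis}, the $p_\n$ form an orthogonal basis of the
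$L$-invariant part of the Bergman space of this ball. So the function has a
locally uniformly convergent expansion in the $p_\n$. Applying
$p_\n(\partial)$ at $0$ identifies the coefficients.

(3) For $\lambda\in\fa^*$, divide \eqref{eig} by $\psi(x)$:
\[
\int_Dh(x,y)^{-\nu}\psi(y)\phi_\lambda(y)\,d\mu(y)
=\widehat\psi(\lambda)\,\psi(x)^{-1}\phi_\lambda(x).
\]
We apply $p_\n(\partial)$ at $x=0$. This may be done under the integral
sign, since $\psi\phi_0$ is integrable and $h(z,y)^{-\nu}$ is holomorphic
and bounded for $z$ near $0$, uniformly in $y\in D$. By \eqref{ratio} and
the reproducing property,
\[
p_\n(\partial)\bigl(h(\cdot,y)^{-\nu}\bigr)(0)
=(\nu)_\n\bigl(h(\cdot,y)^{-\nu},p_\n\bigr)_\nu=(\nu)_\n\,p_\n(y).
\]
We obtain
$(\nu)_\n\widehat{Rp_\n}=\widehat\psi\,\|p_\n\|_\FF^2\,\xi_{\n,\nu}$, that
is,
\[
\widehat{Rp_\n}=\widehat\psi\,\|p_\n\|_\nu^2\,\xi_{\n,\nu}.
\]
The claim now follows from \eqref{RU}.

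(4) By Theorems \ref{FK} and \ref{basis}, the $p_\n/\|p_\n\|_\nu$ form an
orthonormal basis of $\Hnu^L$. Both $U$ and the spherical transform are
unitary, so by (3) the functions
$\widehat\psi^{\,1/2}\|p_\n\|_\nu\,\xi_{\n,\nu}$ form an orthonormal basis
of $L^2(\fa^*,C_0|c(\lambda)|^{-2}d\lambda)^W$. Since $\widehat\psi>0$
almost everywhere, division by $\widehat\psi^{\,1/2}$ maps this space
unitarily onto the space in (4).
\end{proof}

\begin{remark}
By (1) and (4), $\xi_{\n,\nu}$ is the unique $W$-invariant polynomial that
has the stated part of highest degree and is orthogonal to all $W$-invariant
polynomials of lower degree. The symbol $b_\nu$ is a product of Gamma
functions \cite{Z1}, and so is the weight in (4); it is from this weight
that the $\xi_{\n,\nu}$ are called polynomials of Wilson type in \cite{Z2}.
The explicit form of $b_\nu$ was not needed in the proof.
\end{remark}

\begin{thebibliography}{99}

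\bibitem{DOZ}
M.~Davidson, G.~\'Olafsson and G.~Zhang, \emph{Segal-Bargmann transform on
Hermitian symmetric spaces and orthogonal polynomials}, arXiv:math/0206275.

\bibitem{Du}
C.~F. Dunkl, \emph{Orthogonal polynomials of types A and B and related
Calogero models}, Comm. Math. Phys. \textbf{197} (1998), 451--487.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on
bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{FKb}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford
University Press, Oxford, 1994.

\bibitem{GV}
R.~Gangolli and V.~S. Varadarajan, \emph{Harmonic analysis of spherical
functions on real reductive groups}, Springer, Berlin, 1988.

\bibitem{GH}
W.~Graham and M.~Hunziker, \emph{Multiplication of polynomials on Hermitian
symmetric spaces and Littlewood-Richardson coefficients}, Canad. J. Math.
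\textbf{61} (2009), 351--372; arXiv:math/0605691.

\bibitem{He}
S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Hz}
C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze-Stein}, C. R. Acad. Sci. Paris
S\'er. A \textbf{271} (1970), 491--493.

\bibitem{Ho}
B.~Hoogenboom, \emph{Intertwining functions on compact Lie groups}, CWI
Tract 5, Centrum voor Wiskunde en Informatica, Amsterdam, 1984.

\bibitem{Lo}
O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of
California, Irvine, 1977.

\bibitem{Ma}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second
ed., Clarendon Press, Oxford, 1995.

\bibitem{Mo}
C.~C. Moore, \emph{Compactifications of symmetric spaces II: The Cartan
domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem{OO}
G.~\'Olafsson and B.~\O rsted, \emph{Generalizations of the Bargmann
transform}, Lie theory and its applications in physics (Clausthal, 1995),
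World Scientific, Singapore, 1996, pp.~3--14.

\bibitem{OZ}
B.~\O rsted and G.~Zhang, \emph{Weyl quantization and tensor products of
Fock and Bergman spaces}, Indiana Univ. Math. J. \textbf{43} (1994),
551--582.

\bibitem{Sch}
W.~Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch
symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

\bibitem{Z1}
G.~Zhang, \emph{Berezin transform on real bounded symmetric domains}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 3769--3787.

\bibitem{Z2}
G.~Zhang, \emph{Branching coefficients of holomorphic representations and
Segal-Bargmann transform}, J. Funct. Anal. \textbf{195} (2002), 306--349;
arXiv:math/0110212.

\bibitem{Z3}
G.~Zhang, \emph{Spherical transform and Jacobi polynomials on root systems
of type BC}, Int. Math. Res. Not. (2005), no.~51, 3169--3189;
arXiv:math/0503735.

\bibitem{Z4}
G.~Zhang, \emph{Degenerate principal series representations and their
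holomorphic extensions}, Adv. Math. \textbf{223} (2010), 1495--1520;
arXiv:0711.1480.

\end{thebibliography}

\end{document}
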